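\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\U}{\mathcal U}
\newcommand{\Ch}{\hat{\mathcal C}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tpac}{\hat\tau^{\rm pac}}
\newcommand{\tmar}{\hat\tau^{\rm mar}}
\newcommand{\weak}{\rightsquigarrow}

\title{Weighted conformal prediction with an unknown likelihood ratio: finite-sample validity at the efficiency bound}
\author{Claude}
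\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite-sample guarantee of weighted conformal prediction requires the true likelihood ratio $v=dQ_X/dP_X$. With an estimated ratio, the available guarantees are asymptotic or pay for the estimation error at first order. We show that neither concession is needed. Given unlabeled target covariates and any model that contains the ratio, we construct thresholds with marginal, respectively training-conditional, coverage at every sample size $n$. Nothing is assumed about the covariates, the scores or the size of the ratio. Their coverage is a sample mean plus a remainder governed, up to logarithms, by $\inf_b\{bD/n+Q(v>b)\}$, where $D$ is the complexity of the model. When this term is negligible, both thresholds attain the semiparametric efficiency bound at every regular distribution, with no smoothness of the conditional law of the score. This covers logistic models when $v$ has $2+\epsilon$ moments, and H\"older models whose smoothness exceeds half the dimension. The training-conditional threshold has the exact Gaussian inflation, and no valid threshold improves on it at even one regular distribution. For every $d$-dimensional logistic model and ratios with $k>1$ moments, the thresholds attain the minimax coverage error, which is $n^{-1/2}+(d/n)^{1-1/k}$ up to logarithms in the second term.
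\end{abstract}

\section{Introduction}

A split conformal set has the form $\{y:s(x,y)\le\hat\tau\}$, with a score $s$ fitted in advance and a threshold $\hat\tau$ computed from calibration data. Its coverage on a target population $Q$ is $F_Q(\hat\tau)$, where $F_Q$ is the distribution function of the score under $Q$. At a nominal level $\beta$ one asks for one of two guarantees,
\begin{equation}\label{eq:goals}
\E F_Q(\hat\tau)\ge\beta\qquad\text{or}\qquad\Pr\{F_Q(\hat\tau)<\beta\}\le\delta .
\end{equation}
The first is marginal validity. The second is training-conditional, or PAC, validity (Vovk, 2012). The attraction of conformal methods is that these hold at every sample size.

Under covariate shift the labeled data come from a source population $P$ with a different covariate law. Tibshirani et al.\ (2019) restore marginal validity by weighting with $v=dQ_X/dP_X$. In applications $v$ comes from a classifier that separates source from target covariates, and the guarantee is lost even if the classifier is correctly specified. Some model is unavoidable: without one, valid sets are uninformative (Qiu et al., 2023; Yang et al., 2024).

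Pournaderi (2026b) (henceforth P26b) derived the limit law of the coverage for parametric ratio models and showed that an estimated ratio can give a smaller variance than the true one. For a known ratio he also constructed an efficient threshold, which gives up the finite-sample guarantee. That paper leaves open a finite-sample certificate that benefits from the variance reduction, and efficient calibration with an estimated ratio. Both are parts of one question: \emph{when the ratio is unknown, what does finite-sample validity cost?} We show that, under a complexity and tail condition, it costs nothing at first order, and we bound the second-order term.

\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item \emph{Validity} (Section~\ref{sec:valid}). For an arbitrary ratio model we give two thresholds that satisfy the respective inequalities in \eqref{eq:goals} with no error term (Theorem~\ref{thm:valid}). No overlap, moment or smoothness condition is used, and $Q$ need not be absolutely continuous with respect to $P$.
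\item \emph{The cost of an unknown ratio} (Section~\ref{sec:cost}). Theorem~\ref{thm:expansion} is a finite-sample expansion of their coverage. For a bounded ratio, a model of complexity $D$ contributes $D/n$ up to logarithms, whereas the error bound for the ratio itself is $\sqrt{D/n}$. The procedure adapts to the tail of the ratio, including tails with $\chi^2(Q\,\|\,P)=\infty$. The resulting rate is minimax up to logarithms in every logistic model (Theorem~\ref{thm:minimax}).
\item \emph{Efficiency} (Section~\ref{sec:eff}). The normalized coverage errors converge to $N(0,\sigma_*^2)$ and $N(z_{1-\delta}\sigma_*,\sigma_*^2)$, where $\sigma_*^2$ is the efficiency bound \emph{of the given model}, parametric or not (Theorem~\ref{thm:eff}). The second limit attains a pointwise bound that holds for all PAC thresholds.
\end{enumerate}
Section~\ref{sec:disc} states the limitations. Proofs are collected in the appendix.

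\paragraph{Relation to the literature.}
Table~\ref{tab:compare} summarizes the comparison. Lei and Cand\`es (2021), Wang and Goel (2026) and Pournaderi (2026a) bound the loss of coverage by a term linear in the error of the ratio. Park et al.\ (2022) take the worst case over intervals for the weights. Confidence sets of weights are used in the same way by Shihab and Afrin (2026) for group shifts and by Li et al.\ (2026) for label shift. Qiu et al.\ (2023) and Yang et al.\ (2024) use doubly robust estimators, with asymptotic validity under conditions on the nuisance estimates. Gibbs et al.\ (2025) obtain marginal validity over a finite-dimensional linear space of ratios by letting the threshold depend on $x$. For a bounded mean with no nuisance function, validity and efficiency are known to be compatible (Romano and Wolf, 2000; Ming et al., 2026).

The closest work on the second-order term concerns estimation. Wang and Shah (2024) remove the first-order error of a sparse logistic propensity score without an outcome model, and Gu et al.\ (2026) and Gu (2026) obtain such results for general bounded function classes. We take from them the idea of balancing against all plausible errors of the fitted function. Their corrections are vectors fitted to the inference sample, so the summands are no longer i.i.d. The exact tests used here need a correction that is a \emph{function}, learned on $o(n)$ separate observations, with optimal variance and without overlap. Lemma~\ref{lem:balance} constructs it and is the main technical step.

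Several other tools are borrowed. We maximize over a confidence set (Berger and Boos, 1994) obtained from a split likelihood ratio (Wasserman et al., 2020). Our statistic is an augmented weighted mean (Robins et al., 1994), calibrated by the test of Gaffke (2005), whose validity was proved by Vlassis and Thomas (2026), or by the argument of conformal risk control (Angelopoulos et al., 2024). The balance condition is a local form of multiaccuracy (Kim et al., 2022). We enforce it by multiplicative weights with best responses (Freund and Schapire, 1999), run along a chain of nets (Cesa-Bianchi and Lugosi, 1999).

\begin{table}[t]
\centering\small
\caption{Calibration with an unknown ratio. ``Error bounds'' refers to Park et al.\ (2022), Wang and Goel (2026) and Pournaderi (2026a), and ``doubly robust'' to Qiu et al.\ (2023) and Yang et al.\ (2024).}
\label{tab:compare}
\begin{tabular}{@{}lcccc@{}}
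\toprule
 & Error bounds & Doubly robust & P26b & This paper\\
\midrule
Valid at every sample size & $\checkmark$ & -- & -- & $\checkmark$\\
Exact Gaussian constant & -- & $\checkmark$ & $\checkmark$ & $\checkmark$\\
Nonparametric efficiency bound attained & -- & $\checkmark$ & -- & $\checkmark$\\
Bound of a parametric ratio model attained & -- & -- & -- & $\checkmark$\\
\bottomrule
\end{tabular}
\end{table}

\section{Setting and a basic inequality}\label{sec:setting}

The score function is fixed. Let $(R_i,X_i,S_i)$, $i\le n$, be i.i.d.\ with law $\PP$, where $n\ge2$, $X$ takes values in a standard Borel space and $S$ is the score. The indicator $R$ equals $0$ for a source point and $1$ for a target point, and we observe $Z=(R,X,(1-R)S)$. Let $P$ and $Q$ be the laws of $(X,S)$ given $R=0$ and $R=1$. Covariate shift means that $S$ and $R$ are independent given $X$. Put
\[
\pi=\PP(R=1)\in(0,1),\qquad p(x)=\PP(R=1\mid X=x),\qquad m_t(x)=\PP(S\le t\mid X=x).
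\]
With the odds $o=p/(1-p)\in[0,\infty]$ we have $v=(1-\pi)o/\pi$ and $\pi F_Q(t)=\PP[p\,m_t]$. Here $\PP f$ integrates over a fresh observation, with any data-dependent function held fixed. We write $\|\cdot\|$ for the norm of $L_2(\PP)$, $\PP_I$ for the average over an index set $I$, and $\|\cdot\|_I$ for the empirical norm.

A \emph{ratio model} is a class $\U$ of measurable functions of $x$ with values in $[0,1]$. The logistic model, for instance, consists of the functions $1/(1+e^{-\vartheta^\top\phi(x)})$, $\vartheta\in\R^d$. Fix $\beta,\delta\in(0,1)$ and let $q=\inf\{t:F_Q(t)\ge\beta\}$. A threshold is \emph{marginally valid}, respectively \emph{PAC}, over $\U$ if the corresponding inequality in \eqref{eq:goals} holds for every $\PP$ with $p\in\U$. Suprema and selections over $\U$ are assumed measurable, as they are for countable classes.

For $B\ge1$ we continue the odds function along its tangent beyond the point $1-1/B$:
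\[
w(a)=\begin{cases}a/(1-a),&1-a\ge1/B,\\ 2B-1-B^2(1-a),&1-a<1/B.\end{cases}
\]
This function is convex, $0\le w\le2B$, and $w'(a)=\min\{1/(1-a),B\}^2$. For a candidate $u\in\U$, a function $g$ with $|g|\le2B$ and $t\in[-\infty,\infty]$, define
\begin{equation}\label{eq:W}
W_{u,g,t}(Z)=(1-R)\,w(u(X))\,\ind\{S\le t\}-\beta R+\{R-u(X)\}\,g(X).
\end{equation}
The first term gives a weighted empirical distribution function of the source scores. The other two do not involve $t$ and only adjust the level at which it is inverted.

\begin{lemma}[basic inequality]\label{lem:basic}
$W_{u,g,t}$ takes values in $[-3B,4B]$ and is nondecreasing and right-continuous in $t$. For every $g$ and $t$,
\[
0\le\pi\{F_Q(t)-\beta\}-\PP W_{p,g,t}\le\kappa_B:=\PP\bigl(1-B(1-p)\bigr)_+^2 .
\]
For the particular function $g_t^\circ=(1-p)\,w'(p)\,m_t\in[0,B]$ and every $u$,
\begin{equation}\label{eq:bregman}
\PP\bigl(W_{u,g_t^\circ,t}-W_{p,g_t^\circ,t}\bigr)=\PP\bigl[m_t(1-p)\{w(u)-w(p)-w'(p)(u-p)\}\bigr].
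\end{equation}
\end{lemma}

\begin{proof}
Condition on $X$ and use $(1-a)w(a)=a-(1-B(1-a))_+^2$.
\end{proof}

At the true $p$ the statistic is therefore conservative for all $B$ and $g$, which may be chosen freely on other data. By \eqref{eq:bregman}, one choice of $g$ makes a wrong candidate matter only at second order. That choice involves $m_t$, which cannot be estimated at any uniform rate. We will use only its existence.

\begin{remark}[fixed sample sizes]
Suppose that $n_P$ source points and $n_Q$ target points are given, and that $\U$ is closed under multiplying the odds by a positive constant. Draw $n$ i.i.d.\ indicators with mean $n_Q/(n_P+n_Q)$, take the next unused point from the indicated sample, and return $+\infty$ if a sample runs out. Coupling with infinite samples shows that validity is preserved. With $n=n_P+n_Q-\lceil(n_P+n_Q)^{2/3}\rceil$ and a fixed sampling proportion, the limit laws are preserved too.
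\end{remark}

\section{Finite-sample validity}\label{sec:valid}

\subsection{The procedure}

Let $L=\log n$. The procedure has one input besides $\U$, $\beta$ and $\delta$: a number $D\in[L,n]$, which should bound the complexity of $\U$. It returns $+\infty$ if $n\le\max\{30,1/\delta,2/(1-\beta)\}$. Otherwise it splits the data into pilot folds $I_0,\dots,I_3$ of size $n_0=\lfloor n/(8L)\rfloor$ and a main fold $I$ of size $n_1=n-4n_0$. Put
\[
\varepsilon=DL^2/n_0,\qquad\ell_u(Z)=\log\bigl\{R\,u(X)+(1-R)(1-u(X))+1/n\bigr\}.
\]

\begin{quote}
\textbf{Procedure 1.}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item \emph{Confidence set.} Let $\hat u$ maximize $\sum_{I_0}\ell_u(Z_i)$ over $\U$ to within $1$, and put
\[
\Ch=\Bigl\{u\in\U:\ \textstyle\sum_{I_1}(\ell_{\hat u}-\ell_u)(Z_i)\le L+2\Bigr\}.
\]
\item \emph{Truncation.} Let $B$ minimize $B\varepsilon+\PP_{I_1}(1-B(1-\hat u))_+^2$ over the integers in $[L,n]$, and put $\hat K^2=1+B^2\varepsilon+\PP_{I_1}[(1-\hat u)w(\hat u)^2]$.
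\item \emph{Balancing.} Let $\Tc$ consist of the source scores in $I_1$ and $+\infty$. For each $t\in\Tc$ compute $g_t$ on $I_2$ as in Section~\ref{sec:balance}. Let $\hat t$ minimize $|\PP_{I_3}W_{\hat u,g_t,t}|$ over $\Tc$, and put $g=g_{\hat t}$.
\item \emph{PAC threshold.} With i.i.d.\ standard exponential multipliers $\xi_0$ and $\xi_i$, $i\in I$, put $\tpac=\sup_{u\in\Ch}\tau_u^{\rm pac}$, where
\[
\tau_u^{\rm pac}=\inf\Bigl\{t\in\R:\ {\Pr}_\xi\Bigl(\textstyle\sum_{I}\xi_iW_{u,g,t}(Z_i)\le3B\xi_0\Bigr)\le\delta-1/n\Bigr\}.
\]
\item \emph{Marginal threshold.} Put $\tmar=\sup_{u\in\Ch}\tau_u^{\rm mar}$. Here $\tau_u^{\rm mar}=\inf\{t\in\R:\sum_IW_{u,g,t}(Z_i)\ge4B\}$ if
\begin{equation}\label{eq:guard}
\textstyle\prod_{I}\bigl(2-e^{-\mu W_{u,g,\infty}(Z_i)}\bigr)\ge n^4,\qquad\mu=1/(\hat K\sqrt n),
\end{equation}
and $\tau_u^{\rm mar}=+\infty$ otherwise.
\end{enumerate}
\end{quote}

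Step~4 is a multiplier bootstrap with one extra point at the bottom of the range. Condition \eqref{eq:guard} checks that the adjusted level is safely below one.

\begin{theorem}[validity]\label{thm:valid}
For every class $\U$, every $n$ and every $D\in[L,n]$, the threshold $\tpac$ is PAC over $\U$ and the threshold $\tmar$ is marginally valid over $\U$.
\end{theorem}

The proof (Appendix~\ref{app:valid}) uses only that $g$ is computed from the pilot folds and that $|g|\le2B$. The particular choice of $g$ is what makes the supremum over $\Ch$ inexpensive.

\subsection{The balancing step}\label{sec:balance}

Identify the covariate space with a Borel subset of $[0,1]$. Let $\hat m_t\in[0,1]$ be the histogram regression of $\ind\{S\le t\}$ on $X$ over the source points of $I_0$, with $\lceil\sqrt{n_0}\rceil$ equal cells. It affects only the variance. Put $\tilde g_t=w(\hat u)\hat m_t+\beta$. We seek a function $\gamma$ for which both
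\[
N_t(\gamma)=\bigl\|\sqrt{\hat u(1-\hat u)}\,(\gamma-\tilde g_t)\bigr\|\qquad\text{and}\qquad\Omega_t(\gamma)=\sup_{u,u'\in\Ch}\PP(W_{u,\gamma,t}-W_{u',\gamma,t})
\]
are small. The first measures the variance added by $\gamma$. The second measures how much the candidates disagree about the coverage.

Distances between probabilities are measured on a smoothed logit scale:
\[
\lambda(a)=\log\frac{a+1/n}{1-a+1/n},\qquad\Delta(a,b)=\min\{1,|\lambda(a)-\lambda(b)|\}.
\]
The \emph{pilot distance} of $u$ and $u'$ is $\max_{i\in I_1}\Delta(u(X_i),u'(X_i))$. Let $r_j=2^{-j}\sqrt{D/n}$ for $0\le j\le J$, where $J\le L$ is the last index with $r_J\ge D/n$. Let $\Nc_j$ be a maximal subset of $\Ch$ whose pairwise pilot distances exceed $2r_j$. Let $\Ec_0=\Nc_0\times\Nc_0$, and for $j\ge1$ let $\Ec_j$ be the set of ordered pairs from $\Nc_j\cup\Nc_{j-1}$ at pilot distance at most $4r_j$. The sets $\Ec_j$ are treated as disjoint. For $e=(u,u')\in\Ec_j$ define
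\[
G_e(\gamma)=\theta_e\,(W_{u,\gamma,t}-W_{u',\gamma,t}),\qquad
\theta_e(x)=\begin{cases}1,&j=0,\\ \min\{1,\,4r_j/\Delta(u(x),u'(x))\},&j\ge1.\end{cases}
\]
Number the points of $I_2$ as $1,\dots,n_0$, and put $\eta_j=4^j/(4B)$ and $\alpha=B\varepsilon L^2/\hat K^2$. In round $i$, define probability weights on each $\Ec_j$ by
\[
\omega_i(e)\propto\exp\Bigl\{\eta_j\textstyle\sum_{l<i}G_e(\gamma_l)(Z_l)\Bigr\},
\]
and let $\gamma_i(x)$ be the smallest minimizer over $y\in[-2B,2B]$ of
\begin{equation}\label{eq:response}
\alpha\,\hat u(x)(1-\hat u(x))\{y-\tilde g_t(x)\}^2-y\sum_{j=0}^J\sum_{e=(u,u')\in\Ec_j}\omega_i(e)\,\theta_e(x)\{u(x)-u'(x)\}.
\end{equation}
The output is $g_t=n_0^{-1}\sum_i\gamma_i$. Since \eqref{eq:response} is solved separately at each $x$, the function $\gamma_i$ is a best response among \emph{all} functions bounded by $2B$, under the unknown covariate law. This is how the algorithm competes with $g_t^\circ$ without estimating it.

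\section{The cost of not knowing the ratio}\label{sec:cost}

\subsection{A finite-sample expansion}

\begin{assumption}[complexity]\label{ass:D}
For any $2n$ covariate values and every $r\in[D/n,1]$, the class $\U$ is covered by at most $\exp\{D+D^2/(nr^2)\}$ balls of radius $r$ in the distance $\max_i\Delta(u(x_i),u'(x_i))$.
\end{assumption}

This is a property of the model alone. It always holds with $D=n$, and the values below are understood to be capped at $n$.

\begin{example}\label{ex:D}
(a) If $\U$ has pseudo-dimension $d$ and $n\ge30$, one may take $D=3dL$. Indeed, round $\lambda\circ u$ to multiples of $1/n$ and apply Sauer's lemma to the fewer than $n^3$ pairs of a point and a level. This covers logistic models and ReLU networks, with unbounded features and parameters.

(b) If the log-odds range over a H\"older ball of smoothness $\varsigma$ on $[0,1]^d$, the sup-norm entropy is $O(r^{-d/\varsigma})$. One may take $D\asymp n^{d/(2\varsigma+d)}$ for $\varsigma\ge d/2$, and $D\asymp n^{1-\varsigma/d}$ otherwise.

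(c) To allow for misspecification, enlarge $\U$ to all functions whose log-odds are uniformly within $a$ of those of a member. Then $D$ becomes $2D+2na$.
\end{example}

The shift enters through
\begin{equation}\label{eq:rho}
\rho=\inf_{b\ge1}\Bigl\{\frac{bD}{n}+Q(v>b)\Bigr\},\qquad\bar\rho=\rho L^7,\qquad K_n^2=\E_Q\min(v,n\rho).
\end{equation}
Note that $K_n^2\le1+\chi^2(Q\,\|\,P)$. None of these quantities is known to the procedure. Let $W_*=W_{p,g,q}$ and $\sigma_n^2=\Var(W_*)/\pi^2$, the variance being conditional on the pilot folds. From now on $(\hat\tau,z)$ stands for either $(\tpac,z_{1-\delta})$ or $(\tmar,0)$, where $z_{1-\delta}=\Phi^{-1}(1-\delta)$.

\begin{theorem}[expansion of the coverage]\label{thm:expansion}
Let Assumption~\ref{ass:D} hold, $p\in\U$, $\pi\in[\pi_0,1-\pi_0]$, and let $F_Q$ be continuous. There are $c,C>0$, depending only on $(\beta,\delta,\pi_0)$, such that if $\bar\rho\le c$, then with probability at least $1-C/n$,
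\[
\Bigl|F_Q(\hat\tau)-\beta-\frac{z\,\sigma_n}{\sqrt{n_1}}+\frac{(\PP_I-\PP)W_*}{\pi}\Bigr|\le C\Bigl\{\bar\rho+\Bigl(\frac{\bar\rho K_n}{\sqrt n}\Bigr)^{1/2}\Bigr\}
\]
and $\sigma_n\le C(K_n+\sqrt n\,\bar\rho)$. With no condition on $\bar\rho$,
\begin{equation}\label{eq:rate}
\E\,|F_Q(\hat\tau)-\beta|\le C\bigl(K_n/\sqrt n+\bar\rho\bigr).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:cost}. The members of $\Ch$ are within Hellinger distance $O(\sqrt\varepsilon)$ of $p$. After balancing, the coverages they predict agree to within $B\varepsilon$ up to logarithms, so the worst candidate behaves like the true one.

\subsection{Sharpness: the second-order term is necessary}

For $k\in(1,\infty]$ let $\mathcal M_k$ be the set of laws with $p\in\U$, $\pi\in[1/4,3/4]$, $F_Q$ continuous and $\|v\|_{L_k(P)}\le2$.

\begin{theorem}[minimax rate]\label{thm:minimax}
Let $\U$ be any logistic model with $d$ linearly independent features, $2\le d\le n$, and run Procedure~1 with $D=\min(3dL,n)$. There are $c,C>0$, depending only on $(\beta,\delta,k)$, such that
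\begin{align*}
\sup_{\mathcal M_k}\E|F_Q(\hat\tau)-\beta|&\le C\bigl\{n^{-1/2}+(d/n)^{1-1/k}L^{8}\bigr\},\\
\inf_{\tau}\sup_{\mathcal M_k}\E|F_Q(\tau)-\beta|&\ge c\bigl\{n^{-1/2}+(d/n)^{1-1/k}L^{-3}\bigr\}.
\end{align*}
The infimum is over all threshold rules, valid or not.
\end{theorem}

For $k>2$ the root-$n$ rate thus persists up to the dimension $n^{(k-2)/(2k-2)}$ and no further, logarithms aside. For bounded ratios this dimension is $\sqrt n$. For $k<2$ and fixed $d$, the exponent is the one P26b finds in the stable regime with a \emph{known} ratio. The lower bound (Appendix~\ref{app:minimax}) uses the moment matching of Wu and Yang (2016). For $k=\infty$ it is a variant, with a worse logarithm, of the bound of Zeng et al.\ (2024) for treatment effects with discrete covariates.

\section{Can a valid threshold be efficient?}\label{sec:eff}

Fix $\U$ and $\PP$ with $p\in\U$, and write $m=m_q$. Let $\nu$ be the measure with density $p(1-p)$ with respect to the law of $X$, and put
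\[
h(a,b)^2=(\sqrt a-\sqrt b)^2+(\sqrt{1-a}-\sqrt{1-b})^2 .
\]
Let $\mathcal A$ be the linear space of bounded functions $a(x)$ for which there is $C_a<\infty$ with
\[
|\PP[(u-p)a]|\le C_a\|h(u,p)\|^2\qquad\text{for all }u\in\U .
\]
Let $\mathcal H$ be the orthogonal complement of $\mathcal A$ in $L_2(\nu)$, and let $\Pi$ be the projection onto $\mathcal H$.

Call $\gamma$ a \emph{direction} if some path $u_\eta\in\U$ with $u_0=p$, defined for $\eta$ near $0$, makes the law of $(R,X)$ differentiable in quadratic mean with score $(R-p)\gamma(X)$. Differentiating $\PP[(u_\eta-p)a]$ shows that every direction lies in $\mathcal H$. Call $\PP$ \emph{regular} if the directions are dense in $\mathcal H$. Finally, put
\begin{equation}\label{eq:sigma}
\sigma_*^2=\frac{\E_P[v^2m(1-m)]}{1-\pi}+\frac{\PP[p^2(m-\beta)^2]+\|\Pi(m-\beta)\|_\nu^2}{\pi^2}.
\end{equation}
If $\mathcal H=L_2(\nu)$, the second term is $\Var_Q(m)/\pi$, and $(1-\pi)\sigma_*^2$ is the bound $V_3$ of P26b, which goes back to Hahn (1998). In all cases $(1-\pi)\sigma_*^2\le V_3$. For parametric models, \eqref{eq:sigma} is the bound of Chen et al.\ (2008).

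\begin{theorem}[efficiency]\label{thm:eff}
Let Assumption~\ref{ass:D} hold for each $n$, let $F_Q$ be continuous, and suppose that $\sqrt n\,\bar\rho\to0$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\sqrt n\{F_Q(\hat\tau)-\beta\}/\sigma_n\weak N(z,1)$ and $\sigma_n\le\sigma_*+o_p(1)$.
\item If $\PP$ is regular, every sequence of thresholds $\tau_n$ that are PAC over $\U$ satisfies
\[
\limsup_{n}\Pr\bigl(\sqrt n\{F_Q(\tau_n)-\beta\}\le x\bigr)\le\Phi(x/\sigma_*-z_{1-\delta})\qquad\text{for all }x>0 .
\]
\item If $\PP$ is regular, then
\[
\sqrt n\{F_Q(\tpac)-\beta\}\weak N(z_{1-\delta}\sigma_*,\sigma_*^2),\qquad\sqrt n\{F_Q(\tmar)-\beta\}\weak N(0,\sigma_*^2).
\]
In particular $\tpac$ attains the bound in (b) for all $x>0$ at once.
\end{enumerate}
\end{theorem}

Part~(b) is the classical power-envelope argument. The substance is (c), which holds for the same thresholds that satisfy Theorem~\ref{thm:valid}. The procedure is not told the space $\mathcal H$: the variance penalty in \eqref{eq:response} finds the projection.

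\begin{example}[logistic models]
Suppose that $\PP|\phi|^2<\infty$, and discard directions in which $\vartheta^\top\phi=0$ almost surely. The function $\|h(u_\vartheta,p)\|^2$ is locally quadratic at the true parameter $\vartheta_0$ and increases along rays from it, so it is at least $c\min(|\vartheta-\vartheta_0|^2,1)$. By Taylor's formula, $\mathcal A$ consists of the bounded functions orthogonal to $\phi$ in $L_2(\nu)$. Hence $\mathcal H$ is the span of the features and $\PP$ is regular. If $\E_Pv^k<\infty$ for some $k>2$, then $\rho=O((L/n)^{1-1/k})$ and the theorem applies.

Take the Gaussian mean shift in the experiments of P26b, with $\beta=0.8$ and equal sample sizes. That paper computes $V_3=0.574$, against a variance of $0.736$ for weighted conformal prediction with the true ratio. Asymptotically, $\tmar$ is therefore less variable than the oracle procedure, and it keeps the finite-sample marginal guarantee.
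\end{example}

\begin{example}[H\"older models]
In Example~\ref{ex:D}(b) let $\varsigma>d/2$, and let the true log-odds lie in the interior of the ball. Every smooth function is a direction, so $\mathcal H=L_2(\nu)$ and $\PP$ is regular. Also $\rho=O(D/n)$, so $\sqrt n\bar\rho\to0$. Both thresholds attain $V_3$, for every covariate law and every conditional law of the score with $F_Q$ continuous.
\end{example}

\section{Discussion}\label{sec:disc}

\paragraph{What is assumed.}
Validity needs $p\in\U$ and nothing else. Complexity and tails affect only the size of the set. The optimality statements concern thresholds for a given score, not the choice of the score. The procedure shows what is statistically possible and is not tuned for use. Its nets may be exponentially large, it maximizes over $\Ch$, and the powers of $\log n$ make the proved tightness informative only for very large $n$.

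\paragraph{Open problems.}
(i) \emph{Computation.} Any pilot choice of $g$ and any upper bound on the supremum over $\Ch$ preserve validity. It is open whether a polynomial-time choice retains Theorem~\ref{thm:minimax}. (ii) \emph{Logarithms.} For a fixed parametric model our efficiency condition is stronger than $\chi^2(Q\,\|\,P)<\infty$ by a logarithmic factor. We do not know whether that factor is needed. (iii) \emph{Several levels.} We treat one level $\beta$. A finite-sample certificate with the exact joint critical value over an interval of levels remains open.

\section*{References}
{\small\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Angelopoulos, A., Bates, S., Fisch, A., Lei, L. and Schuster, T. (2024). Conformal risk control. \emph{ICLR}.
\item Berger, R. and Boos, D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{JASA} 89.
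\item Cesa-Bianchi, N. and Lugosi, G. (1999). On prediction of individual sequences. \emph{Ann. Statist.} 27.
\item Chen, X., Hong, H. and Tarozzi, A. (2008). Semiparametric efficiency in GMM models with auxiliary data. \emph{Ann. Statist.} 36.
\item Freund, Y. and Schapire, R. (1999). Adaptive game playing using multiplicative weights. \emph{Games Econ. Behav.} 29.
\item Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Math. Methods Statist.} 14.
\item Gibbs, I., Cherian, J. and Cand\`es, E. (2025). Conformal prediction with conditional guarantees. \emph{JRSS B} 87.
\item Gu, Y. (2026). Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.
\item Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.
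\item Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.
\item Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66.
\item Kim, M., Kern, C., Goldwasser, S., Kreuter, F. and Reingold, O. (2022). Universal adaptability. \emph{PNAS} 119.
\item Lei, L. and Cand\`es, E. (2021). Conformal inference of counterfactuals and individual treatment effects. \emph{JRSS B} 83.
\item Li, M., Han, K. and Ma, Y. (2026). From matrix inversion to constraints: provably tighter confidence regions for importance weights in label shift. arXiv:2609.14802.
\item Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}.
\item Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.
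\item Park, S., Dobriban, E., Lee, I. and Bastani, O. (2022). PAC prediction sets under covariate shift. \emph{ICLR}.
\item Pournaderi, M. (2026a). Sharp training-conditional coverage for conformal prediction under covariate shift. arXiv:2609.33456.
\item Pournaderi, M. (2026b). Weighted conformal prediction under covariate shift: process limits, estimated weights and efficiency. arXiv:2611.20052.
\item Qiu, H., Dobriban, E. and Tchetgen Tchetgen, E. (2023). Prediction sets adaptive to unknown covariate shift. \emph{JRSS B} 85.
\item Robins, J., Rotnitzky, A. and Zhao, L. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{JASA} 89.
\item Romano, J. and Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. \emph{Ann. Statist.} 28.
\item Shihab, I. and Afrin, F. (2026). When does traffic reweighting change a conformal judge's verdict? arXiv:2609.27955.
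\item Tibshirani, R., Barber, R., Cand\`es, E. and Ramdas, A. (2019). Conformal prediction under covariate shift. \emph{NeurIPS}.
\item van der Vaart, A. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item Vlassis, N. and Thomas, P. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.
\item Vovk, V. (2012). Conditional validity of inductive conformal predictors. \emph{ACML}.
\item Wang, J. and Goel, S. (2026). Weight clipping for robust conformal inference under unbounded covariate shifts. arXiv:2605.02072.
\item Wang, Y. and Shah, R. (2024). Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. \emph{Ann. Statist.} 52.
\item Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. \emph{PNAS} 117.
\item Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inf. Theory} 62.
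\item Yang, Y., Kuchibhotla, A. and Tchetgen Tchetgen, E. (2024). Doubly robust calibration of prediction sets under covariate shift. \emph{JRSS B} 86.
\item Zeng, Z., Balakrishnan, S., Han, Y. and Kennedy, E. (2024). Causal inference with high-dimensional discrete covariates. arXiv:2405.00118.
\end{list}}

\appendix
\section{Proofs for Section~\ref{sec:valid}}\label{app:valid}

We use Theorem~1 of Vlassis and Thomas (2026), which reads as follows. Let $Y_1,\dots,Y_l$ be independent and nonnegative with $\E Y_i\le1$, and let $\xi_0,\dots,\xi_l$ be i.i.d.\ standard exponential variables, independent of them. Then $K(Y)=\Pr_\xi\{\sum_i(Y_i-1)\xi_i\le\xi_0\}$ satisfies $\Pr\{K(Y)\le a\}\le a$ for all $a\in[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
We may assume $n>\max\{30,1/\delta,2/(1-\beta)\}$. Summing over the two values of $R$ gives
\begin{equation}\label{eq:evalue}
\PP e^{\ell_u-\ell_p}\le1+2/n\qquad\text{for every }u .
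\end{equation}
By Markov's inequality, conditionally on $I_0$, we get $\Pr(p\notin\Ch)\le e^2e^{-L-2}=1/n$. When $p\in\Ch$, each threshold is at least the corresponding $\tau_p$. Condition on all pilot folds and write $W_t=W_{p,g,t}$.

\emph{The PAC threshold.} For $t<q$, Lemma~\ref{lem:basic} shows that the variables $Y_i=1+W_t(Z_i)/(3B)$ are nonnegative with mean at most $1$. Hence the condition in Step~4 holds at $t$ with probability at most $\delta-1/n$. These events increase with $t$, and their union over $t<q$ is $\{\tau_p^{\rm pac}<q\}=\{F_Q(\tau_p^{\rm pac})<\beta\}$. Adding $\Pr(p\notin\Ch)$ gives the claim.

\emph{The marginal threshold.} Since $\hat K^2\ge B^2\varepsilon$ and $n\varepsilon\ge8L^4\ge32^2$, we have $\mu B\le1/32$. The factors in \eqref{eq:guard} are therefore positive, with mean $1+y$, where $y=1-\PP e^{-\mu W_\infty}$. If $(1+y)^{n_1}\le n^3$, then \eqref{eq:guard} has probability at most $1/n$, so $\E F_Q(\tau_p^{\rm mar})\ge1-1/n$.

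Suppose instead that $(1+y)^{n_1}>n^3$. Then $y>0$ and $(1-y)^{n_1}\le n^{-3}$. Add an independent observation $Z_0$, and put
\[
\Sigma_t=\sum_{i\in I\cup\{0\}}W_t(Z_i),\qquad\tau'=\inf\{t\in\R:\Sigma_t\ge B\}.
\]
Since $W_t\ge-3B$, we have $\tau'\le\tau_p^{\rm mar}$. Chernoff's bound gives $\Pr(\Sigma_\infty<B)\le e^{\mu B}(1-y)^{n_1+1}\le2n^{-3}$. Outside this event $\Sigma_{\tau'}\ge B$, by right-continuity. The variable $\tau'$ is symmetric in the $n_1+1\le n$ observations. Lemma~\ref{lem:basic}, monotonicity and exchangeability now give
\[
\pi\{\E F_Q(\tau_p^{\rm mar})-\beta\}\ge\E W_{\tau_p^{\rm mar}}(Z_0)\ge\E W_{\tau'}(Z_0)=\frac{\E\Sigma_{\tau'}}{n_1+1}\ge\frac{B(1-2n^{-3})}{n}-\frac{6B}{n^3}\ge\frac1{n-1},
\]
where we used $B\ge4$. Averaging over the pilot folds,
\[
\E F_Q(\tmar)\ge\Bigl(1-\frac1n\Bigr)\min\Bigl\{1-\frac1n,\ \beta+\frac1{n-1}\Bigr\}\ge\beta.\qedhere
\]
\end{proof}

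\section{Proofs for Section~\ref{sec:cost}}\label{app:cost}

Until Section~\ref{app:minimax} we work under the hypotheses of Theorem~\ref{thm:expansion}, with $\bar\rho\le c$. Since $\rho\ge L/n$, a small $c$ forces $n$ to be large. Constants depend only on $(\beta,\delta,\pi_0)$, and ``with high probability'' means with probability at least $1-C/n$. Note that $\varepsilon\asymp DL^3/n$.

\subsection{Pointwise and uniform bounds}

\begin{lemma}\label{lem:point}
Let $1\le B\le n$, $a,b\in[0,1]$, $h=h(a,b)$ and $\Delta=\Delta(a,b)$. Then
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=1pt]
\item $|a-b|\le\min(\Delta,2h)$ and $|w(a)-w(b)|\le2B\Delta$;
\item $\sqrt{1-a}\,|w(b)-w(a)|\le4Bh$;
\item $0\le(1-a)\{w(b)-w(a)-w'(a)(b-a)\}\le CBh^2$;
\item $(1-a)|w(b)-w(a)|\le C(\sqrt{Ba}\,h+Bh^2)$;
\item $|(1-B(1-a))_+-(1-B(1-b))_+|\le2\sqrt B\,h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $|a-b|\le2|\sqrt a-\sqrt b|$, $\lambda'\ge1$, $w'\le2B\lambda'$ and $0\le w\le2B$. Put $x=\sqrt{1-a}$ and $y=\sqrt{1-b}$, so that $|x-y|\le h$. We use repeatedly that $s^2w'(1-s^2)\le\min(s^{-2},B)$.

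If $y<x/2$, then $x\le2h$ and $b>a$, and (ii) and the upper bound in (iii) follow from $0\le w\le2B$. If $y\ge x/2$, then for $s$ between $x$ and $y$ we have $x\,|\frac{d}{ds}w(1-s^2)|\le4s^2w'(1-s^2)\le4B$, which gives (ii). If $y>2x$, the middle term of (iii) is at most $x^2w'(a)y^2\le4Bh^2$. If $x/2\le y\le2x$ and $x>0$, then $w''\le32B/x^4$ between $a$ and $b$, and $(b-a)^2\le9x^2h^2$, so Taylor's formula gives the upper bound. The lower bound is convexity.

Part (iv) follows from (iii), from $(1-a)w'(a)\le\min\{B,\sqrt{B/(1-a)}\}$ and from $|b-a|\le3\sqrt{a(1-a)}\,h+h^2$. Part (v) holds because $s\mapsto(1-Bs^2)_+$ is $2\sqrt B$-Lipschitz.
\end{proof}

In particular, for $|\gamma|\le2B$,
\begin{equation}\label{eq:Wdiff}
|W_{u,\gamma,t}-W_{u',\gamma,t}|\le4B\,\Delta(u,u'),\qquad\|W_{u,\gamma,t}-W_{p,\gamma,t}\|\le8B\|h(u,p)\|.
\end{equation}
The next lemma is an offset symmetrization bound in the manner of Liang et al.\ (2015).

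\begin{lemma}\label{lem:unif}
Let $\mathcal F$ be a class of functions bounded by $b$. Suppose that on any $2n$ points, and for every $r\in[D/n,1]$, it has a sup-norm $Abr$-cover of cardinality at most $\exp\{A(D+D^2/(nr^2))\}$. For an i.i.d.\ sample $I'$ of size $l\le n$, with probability at least $1-2/n$, every $f\in\mathcal F$ satisfies
\[
|(\PP_{I'}-\PP)f|\le\frac{\PP f^2}{2b}+C_A\frac{bDL}{l},\qquad\PP_{I'}f^2\le2\PP f^2+C_A\frac{b^2DL}{l}.
\]
\end{lemma}

\begin{proof}
Assume $b=1$ and, after enlarging $A$, that $\mathcal F=-\mathcal F$. Put
\[
\Xi=l\sup_f\bigl\{(\PP_{I'}-\PP)f-(\PP f^2+\PP_{I'}f^2)/8\bigr\}.
\]
By Jensen's inequality and symmetrization, $\E e^{s\Xi}\le\E e^{s\Xi'}$ for $s>0$, where
\[
\Xi'=\sup_f\sum_{i\le l}\bigl\{\epsilon_i(f_i-f_i')-(f_i^2+f_i'^2)/8\bigr\}.
\]
Here $f_i,f_i'$ are the values of $f$ on two independent samples and the $\epsilon_i$ are random signs. Fix the samples and approximate $f$ by $f^0,\dots,f^J$ from the covers at the scales $r_0,\dots,r_J$.

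Replacing $f^2$ by $(f^0)^2/2$ in the penalty costs at most $Cnr_0^2=CD$. For each $f^0$, the sum $\sum_i\{\epsilon_i(f_i^0-f_i^{0\prime})-((f^0_i)^2+(f_i^{0\prime})^2)/16\}$ has exponential moment at most $1$ at $s=1/16$. Its maximum over the cover is therefore at most $C(D+x)$ with probability $1-e^{-x}$. By Hoeffding's inequality, the largest signed sum over the links $f^j-f^{j-1}$ is at most $Cr_j\sqrt{n(4^jD+x)}\le C(D+x)$ with the same probability. The residual $f-f^J$ contributes at most $Cnr_J\le CD$.

Thus $\Pr\{\Xi'>CL(D+x)\}\le(J+1)e^{-x}$, and so $\E e^{\Xi/(2CL)}\le e^{C'D}$. Markov's inequality gives $\Xi\le C_ADL$ with probability at least $1-1/n$. The same bound for the class $\{f^2\}$, with $f^4\le f^2$, gives the second claim. Substituting it in the bound on $\Xi$ gives the first.
\end{proof}

\subsection{The pilot folds}

Put $\hat\rho=B\varepsilon+\kappa_B$, with $B$ from Step~2.

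\begin{lemma}\label{lem:pilot}
With high probability over $I_0$ and $I_1$:
\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=1pt]
\item $p\in\Ch$, and $\|h(u,p)\|^2\le C\varepsilon$ for all $u\in\Ch$;
\item $\PP(\Delta(u,u')-4r_j)_+\le C\varepsilon$ for all $j\le J$ and all $u,u'\in\U$ at pilot distance at most $4r_j$;
\item $\hat\rho\le C\rho L^4$ and $B\le Cn\rho$;
\item $\|\sqrt{1-u}\,w(u)\|\le C\hat K$ for $u\in\{p,\hat u\}$, and $\hat K\le C(K_n+B\sqrt\varepsilon)$;
\item some $t\in\Tc$ satisfies $|F_Q(t)-\beta|\le C\hat\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We saw that $\Pr(p\notin\Ch)\le1/n$. Put $f_u=\ell_p-\ell_u$ and $b=2+\log(n+1)$. Then $|f_u|\le b-2$ and $|f_u-f_{u'}|\le b\,\Delta(u,u')$. The inequality $y^2\le(2+|y|)(e^{-y}-1+y)$ and \eqref{eq:evalue} give $\PP f_u^2\le b(\PP f_u+2/n)$. By Lemma~\ref{lem:unif},
\[
|(\PP_{I_j}-\PP)f_u|\le\tfrac12\PP f_u+C\varepsilon\qquad(u\in\U,\ j=0,1).
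\]
Since $\PP_{I_0}f_{\hat u}\le1/n_0$, we obtain $\PP f_{\hat u}\le C\varepsilon$, and then $\PP_{I_1}f_{\hat u}\le C\varepsilon$. For $u\in\Ch$ this gives $\PP_{I_1}f_u\le C\varepsilon$, hence $\PP f_u\le C\varepsilon$. Finally, $y\ge2(1-e^{-y/2})$ yields
\[
\PP f_u\ge\PP\Bigl[\bigl(\sqrt p-\sqrt{u+1/n}\bigr)^2+\bigl(\sqrt{1-p}-\sqrt{1-u+1/n}\bigr)^2\Bigr]-\frac2n\ge\frac12\|h(u,p)\|^2-\frac4n .
\]

(b) Apply Lemma~\ref{lem:unif} to all the functions $(\Delta(u,u')-4r_j)_+$. They take values in $[0,1]$, and those in the statement vanish on $I_1$.

(c) Given $I_0$, apply the multiplicative Chernoff bound to the $[0,1]$-valued functions $(1-B(1-\hat u))_+^2$ and $(1-\hat u)w(\hat u)^2/(2B)$, for all integers $B\le n$. With high probability $\PP_{I_1}f+\varepsilon\asymp\PP f+\varepsilon$ for each of them. Since $\hat u\in\Ch$, part (a) and Lemma~\ref{lem:point}(v) show that the criterion of Step~2 is within constant factors of $B\varepsilon+\kappa_B$ for every $B$.

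Choose $b\ge1$ with $bD/n+Q(v>b)\le2\rho$, and put $B'=\lceil2bL/\pi_0\rceil$. Since $bL\le2n\rho$, we have $B'\in[L,n]$. On $\{1-p<1/B'\}$ we have $p>1/2$ and $v>b$, so $\kappa_{B'}\le2Q(v>b)$. Hence $\hat\rho\le C(B'\varepsilon+\kappa_{B'})\le C\rho L^4$, and $B\le\hat\rho/\varepsilon\le Cn\rho$.

(d) By Lemma~\ref{lem:point}(ii), $|\sqrt{1-p}\,w(p)-\sqrt{1-\hat u}\,w(\hat u)|\le6Bh(p,\hat u)$. So $\hat K\asymp1+B\sqrt\varepsilon+\|\sqrt{1-u}\,w(u)\|$ for both choices of $u$. Moreover $\PP[(1-p)w(p)^2]\le\PP[p\min(o,2B)]\le CK_n^2$ by (c), and $K_n\ge1/2$ because $Q(v<1/2)\le1/2$.

(e) Let $t$ be the smallest element of $\Tc$ in $[q,\infty]$. A fixed event of probability at least $L/n_0$ is missed by all of $I_1$ with probability at most $1/n$. Hence, with high probability, $\PP(R=0,\,q\le S<t)\le L/n_0$. Since $p\le2B(1-p)+(1-B(1-p))_+^2$ and $F_Q$ is continuous, $0\le\pi\{F_Q(t)-\beta\}\le2BL/n_0+\kappa_B$.
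\end{proof}

\begin{lemma}[balancing]\label{lem:balance}
On the event of Lemma~\ref{lem:pilot}, with high probability over $I_2$, for all $t\in\Tc$ and all measurable $\gamma$ with $|\gamma|\le2B$,
\begin{equation}\label{eq:oracle}
\alpha N_t(g_t)^2+\tfrac12\Omega_t(g_t)\le\alpha N_t(\gamma)^2+CL\{\Omega_t(\gamma)+B\varepsilon\}.
\end{equation}
Consequently $\Omega_t(g_t)\le CB\varepsilon L^2$, and $\|W_{u,g_t,t'}\|\le C\hat K$ for all $u\in\Ch$ and all $t'$.
\end{lemma}

\begin{proof}
\emph{Step 1: one scale.} Fix $t$ and $j$. A ball of radius $r_j$ contains at most one point of $\Nc_j$, so Assumption~\ref{ass:D} gives $\log|\Ec_j|\le C4^jD$. For every admissible $\gamma$ and $e\in\Ec_j$,
\[
|\eta_jG_e(\gamma)|\le4,\qquad\PP\{\eta_jG_e(\gamma)\}^2\le C4^j\varepsilon .
\]
For $j=0$ this follows from \eqref{eq:Wdiff} and Lemma~\ref{lem:pilot}(a). For $j\ge1$ it follows from $|G_e|\le16Br_j$ and $4^jr_j^2=D/n\le r_j$. Hence
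\begin{equation}\label{eq:mgf}
\PP e^{\pm\eta_jG_e(\gamma)}\le1\pm\eta_j\PP G_e(\gamma)+C4^j\varepsilon .
\end{equation}
Put $T_e=\sum_iG_e(\gamma_i)(Z_i)$ and $a_{ij}=\sum_{e\in\Ec_j}\omega_i(e)\,\PP G_e(\gamma_i)$. The weights telescope:
\[
\frac1{|\Ec_j|}\sum_{e\in\Ec_j}\exp(\eta_jT_e)=\prod_{i\le n_0}\sum_{e\in\Ec_j}\omega_i(e)\exp\{\eta_jG_e(\gamma_i)(Z_i)\}.
\]
Both $\omega_i$ and $\gamma_i$ are determined before round $i$. By \eqref{eq:mgf}, the $i$th factor has conditional mean at most $\exp(\eta_ja_{ij}+C4^j\varepsilon)$. Markov's inequality and $n_0\varepsilon\ge D\ge L$ give, with probability $1-n^{-3}$,
\[
\eta_j\max_eT_e\le\eta_j\sum_ia_{ij}+C4^jn_0\varepsilon .
\]
The other sign in \eqref{eq:mgf} and a union bound over $\Ec_j$ give, with the same probability, $\eta_jT_e\ge\eta_j\sum_i\PP G_e(\gamma_i)-C4^jn_0\varepsilon$ for all $e$. Since $G_e$ is affine in $\gamma$,
\begin{equation}\label{eq:scale}
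\max_{e\in\Ec_j}\PP G_e(g_t)\le\frac1{n_0}\sum_ia_{ij}+CB\varepsilon .
\end{equation}
With high probability this holds for all $j$ and all $t\in\Tc$.

\emph{Step 2: best responses.} Put $\Gamma(\gamma)=\sum_j\max_{e\in\Ec_j}\PP G_e(\gamma)$. Each maximum is nonnegative, because $\Ec_j$ contains diagonal pairs. Up to a term free of $\gamma$, $\PP G_e(\gamma)$ equals $-\PP[\theta_e(u-u')\gamma]$. Integrating \eqref{eq:response} over $x$ therefore gives, for every admissible $\gamma$,
\[
\alpha N_t(\gamma_i)^2+\sum_ja_{ij}\le\alpha N_t(\gamma)^2+\sum_j\sum_{e\in\Ec_j}\omega_i(e)\,\PP G_e(\gamma)\le\alpha N_t(\gamma)^2+\Gamma(\gamma).
\]
Average over $i$, and use \eqref{eq:scale} and the convexity of $N_t^2$:
\[
\alpha N_t(g_t)^2+\Gamma(g_t)\le\alpha N_t(\gamma)^2+\Gamma(\gamma)+CLB\varepsilon .
\]

\emph{Step 3: from the nets to $\Ch$.} For $e=(u,u')\in\Ec_j$, \eqref{eq:Wdiff} and Lemma~\ref{lem:pilot}(b) give
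\[
|\PP G_e(\gamma)-\PP(W_{u,\gamma,t}-W_{u',\gamma,t})|\le4B\,\PP(\Delta(u,u')-4r_j)_+\le CB\varepsilon .
\]
Hence $\Gamma(\gamma)\le CL\{\Omega_t(\gamma)+B\varepsilon\}$. Conversely, let $u\in\Ch$. By maximality there is $u_J\in\Nc_J$ within pilot distance $2r_J$ of $u$, and then successively $u_{j-1}\in\Nc_{j-1}$ within $4r_j$ of $u_j$. Lemma~\ref{lem:pilot}(b) gives $\PP\Delta(u,u_J)\le4r_J+C\varepsilon\le C\varepsilon$. Any two members of $\Ch$ are joined by two such chains and one pair in $\Ec_0$. So $\Omega_t(\gamma)\le2\Gamma(\gamma)+CLB\varepsilon$, and \eqref{eq:oracle} follows.

\emph{Step 4: the comparator.} By \eqref{eq:bregman} and Lemma~\ref{lem:point}(iii), $\Omega_t(g_t^\circ)\le CB\varepsilon$. For any $f$ with $|f|\le CB$,
\begin{equation}\label{eq:norms}
\Bigl|\,\bigl\|\sqrt{\hat u(1-\hat u)}\,f\bigr\|-\bigl\|\sqrt{p(1-p)}\,f\bigr\|\,\Bigr|\le CB\|h(\hat u,p)\|\le CB\sqrt\varepsilon\le C\hat K .
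\end{equation}
Since $0\le g_t^\circ\le1+w(p)$, Lemma~\ref{lem:pilot}(d) gives $N_t(g_t^\circ)\le C\hat K$. Taking $\gamma=g_t^\circ$ in \eqref{eq:oracle} yields $\Omega_t(g_t)\le CB\varepsilon L^2$ and $N_t(g_t)\le C\hat K$. By \eqref{eq:norms} and Lemma~\ref{lem:pilot}(d) again, $\|\sqrt{p(1-p)}\,g_t\|\le C\hat K$, so $\|W_{p,g_t,t'}\|\le C\hat K$. By \eqref{eq:Wdiff} this extends to all $u\in\Ch$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}

Work on the events of the last two lemmas, and put
\[
\Lambda=\hat KL/\sqrt n+\hat\rho L^2,\qquad\zeta=(\hat\rho L^2\Lambda)^{1/2},\qquad\text{so that}\qquad\hat\rho L^2\le\zeta\le\Lambda .
\]
Since $B\sqrt{\varepsilon/n}\le B\varepsilon$ and $K_n^2\le n\rho$, Lemma~\ref{lem:pilot} gives
\begin{equation}\label{eq:zeta}
\Lambda\le C(K_nL/\sqrt n+\rho L^6)\le C\sqrt{\bar\rho},\qquad\zeta\le C\bigl\{\bar\rho+(\bar\rho K_n/\sqrt n)^{1/2}\bigr\}.
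\end{equation}
Also $\sigma_n\le C\hat K\le C(K_n+\sqrt n\bar\rho)$.

\emph{Step 1: the pilot threshold.} By Lemmas~\ref{lem:basic} and~\ref{lem:balance}, Bernstein's inequality on $I_3$ and a union bound, with high probability every $t\in\Tc$ satisfies
\[
\bigl|\PP_{I_3}W_{\hat u,g_t,t}-\pi\{F_Q(t)-\beta\}\bigr|\le C\bigl(\hat K\sqrt{L/n_0}+BL/n_0\bigr)+\Omega_t(g_t)+\kappa_B\le C\Lambda .
\]
With Lemma~\ref{lem:pilot}(e) this gives $|F_Q(\hat t)-\beta|\le C\Lambda$. From now on we condition on pilot folds with all these properties.

\emph{Step 2: the bias at other thresholds.} For every $t$ and $u\in\Ch$,
\begin{equation}\label{eq:bias}
\begin{aligned}
|\PP(W_{u,g,t}-W_{p,g,t})|&\le\Omega_{\hat t}(g)+\PP\bigl[(1-p)|w(u)-w(p)|\,|m_t-m_{\hat t}|\bigr]\\
&\le C\hat\rho L^2+C\bigl\{B\varepsilon\,|F_Q(t)-F_Q(\hat t)|\bigr\}^{1/2}.
\end{aligned}
\end{equation}
Here we used Lemma~\ref{lem:point}(iv), the Cauchy--Schwarz inequality and $\PP[p\,|m_t-m_{\hat t}|]=\pi|F_Q(t)-F_Q(\hat t)|$.

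\emph{Step 3: the main fold.} Let $A\ge1$ be a constant, chosen in Step~4. The constants $C$ and $O(\cdot)$ do not depend on it. Consider $u\in\Ch$ and $t$ in the window $|F_Q(t)-\beta|\le A\Lambda$, and put $f=W_{u,g,t}-W_*$. By \eqref{eq:Wdiff} and $(1-p)w(p)^2\le2Bp$,
\[
\|f\|^2\le C(B^2\varepsilon+AB\Lambda)\le CAB\Lambda .
\]
These functions satisfy the covering hypothesis of Lemma~\ref{lem:unif} for every $b\ge8B$, because $t$ produces at most $2n+1$ patterns on $2n$ points. Use its first bound with $b=8\sqrt{AB\Lambda/\varepsilon}$ and its second with $b=8B$. With high probability, uniformly in $(u,t)$,
\[
|(\PP_I-\PP)f|\le C\sqrt A\,\zeta,\qquad\|f\|_I/\sqrt n\le C\sqrt{AB\Lambda/n}\le C\sqrt A\,\zeta .
\]
Bernstein's inequality for $W_*$ and $W_*^2$ gives, with high probability, $|(\PP_I-\PP)W_*|\le C\Lambda$ and $|\,\|W_*\|_I-\|W_*\|\,|\le CB\sqrt{L/n}$. Also $|\,\|W_*\|-\pi\sigma_n|\le|\PP W_*|\le\kappa_B$. Combining these bounds with \eqref{eq:bias} and Lemma~\ref{lem:basic},
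\begin{equation}\label{eq:main}
\PP_IW_{u,g,t}-\frac{z\,\|W_{u,g,t}\|_I}{\sqrt{n_1}}=\pi\{F_Q(t)-\beta-x_*\}+O(\sqrt A\,\zeta),
\end{equation}
where $x_*=z\sigma_n/\sqrt{n_1}-(\PP_I-\PP)W_*/\pi$ satisfies $|x_*|\le C\Lambda$.

\emph{Step 4: inversion.} We claim that the condition inside the infimum defining $\tau_u$ holds when the left side of \eqref{eq:main} exceeds $CB/n$, and fails when it is below $-CB/n$. For the marginal threshold this is immediate. For the PAC threshold put $y_i=W_{u,g,t}(Z_i)$ and
\[
V=\sum_I(\xi_i-1)y_i-3B(\xi_0-1),\qquad s^2=\Var_\xi V=\sum_Iy_i^2+9B^2 .
\]
The condition reads $\Pr_\xi(V\le3B-\sum_Iy_i)\le\delta-1/n$. By the Berry--Esseen theorem, the distribution function of $V/s$ is within $CB/s$ of $\Phi$. Every $(\delta-1/n)$-quantile of $V$ is therefore within $CB$ of $-z(\sum_Iy_i^2)^{1/2}$. This follows by inverting $\Phi$ when $s/B$ exceeds a large constant, and from Chebyshev's inequality otherwise. The claim follows.

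So there is $C_1$ such that, for all $u\in\Ch$ and $t$ in the window, the condition holds if $F_Q(t)-\beta\ge x_*+C_1\sqrt A\zeta$ and fails if $F_Q(t)-\beta\le x_*-C_1\sqrt A\zeta$. Choose $A$ so large that $|x_*|+C_1\sqrt A\zeta\le A\Lambda$. Then choose $c$ so small that $A\Lambda<\min(\beta,1-\beta)$. By continuity, $F_Q-\beta$ attains both boundary values in the window. The condition is monotone in $t$, so every infimum $\tau_u$, and hence their supremum $\tau$, satisfies $|F_Q(\tau)-\beta-x_*|\le C_1\sqrt A\zeta$.

\emph{Step 5: condition \eqref{eq:guard}.} Use \eqref{eq:bias} at $t=\infty$, Lemma~\ref{lem:unif} with $b=8B$ for $W_{u,g,\infty}-W_{p,g,\infty}$, and Bernstein's inequality for $W_{p,g,\infty}$ and its square. With high probability, for all $u\in\Ch$,
\[
\PP_IW_{u,g,\infty}\ge\pi(1-\beta)-C(\Lambda+\sqrt{\hat\rho})\ge\pi(1-\beta)/2,\qquad\|W_{u,g,\infty}\|_I\le C\hat K .
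\]
Since $\log(2-e^{-y})\ge y-2y^2$ for $|y|\le1/8$, the logarithm of the product in \eqref{eq:guard} is at least $\sqrt n/(C\hat K)-C\ge L/(C\Lambda)-C$. This exceeds $4L$ when $c$ is small.

Together with \eqref{eq:zeta} this proves the expansion. For \eqref{eq:rate}, use $\E|(\PP_I-\PP)W_*|\le\pi\sigma_n/\sqrt{n_1}$ conditionally on good pilot folds, and bound the coverage error by $1$ on the exceptional event. If $\bar\rho>c$, then \eqref{eq:rate} is trivial.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}

\emph{Upper bound.} For $k<\infty$ we have $Q(v>b)\le2^kb^{1-k}$, so $\rho\le\rho_*:=C(D/n)^{1-1/k}$. For $k=\infty$ take $b=2$. If $k\ge2$, then $K_n\le2$. If $k<2$, then $K_n^2/n\le2^kn^{1-k}\rho_*^{2-k}\le C\rho_*^2$. Now apply \eqref{eq:rate}.

\emph{The term $n^{-1/2}$.} By linear independence there are points $x_0,\dots,x_{d'}$, with $d'=d-1$, on which $\U$ realizes every vector in $(0,1)^d$. Let $X=x_0$ and $p=1/2$, and give the score one of the densities $1\pm(4\sqrt n)^{-1}(\ind\{s\le\beta\}-\beta)$ on $(0,1)$. Le Cam's two-point argument gives the bound $cn^{-1/2}$. For the other term we may now assume $n\ge40$.

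\emph{A family of laws.} Put
\[
M=\lceil\log_2(40n)\rceil,\qquad a=\frac1{8nM^2},\qquad c_0=\frac{\min(\beta,1-\beta)}4,\qquad b=c_0\,a\,(ad')^{-1/k}.
\]
Given integers $U_1,\dots,U_{d'}\in[-M,M]$, normalize the following finite measure. At $x_0$ the source and the target each have mass $1/2$, and the score is uniform on $(0,1)$. At $x_j$, $j\ge1$, the target has mass $b$ and the source has mass $a(1+U_j^2)$. The score there is uniform on $(1,2)$ with probability $1/(1+U_j^2)$, and uniform on $(-1,0)$ otherwise.

The total source mass lies in $[1/2,3/4]$, and $bd'\le c_0$. Hence $\pi\in[1/4,3/4]$, $v(x_0)\le3/2$ and $v(x_j)\le3b/(2a)$. For finite $k$ this gives $\E_Pv^k=\E_Qv^{k-1}\le(3/2)^{k-1}(1+2c_0^k)\le2^k$, and for $k=\infty$ it gives $v\le3/2$. So the law is in $\mathcal M_k$. With $H=\sum_j(1+U_j^2)^{-1}$,
\begin{equation}\label{eq:FH}
F_Q(t)=\frac{t/2+b(d'-H)}{1/2+bd'}\qquad(0\le t\le1),
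\end{equation}
and $|F_Q(t)-\beta|\ge bd'$ for $t\notin[0,1]$.

\emph{Two priors.} Let $U+M$ be binomial with parameters $(2M,1/2)$. Under the two priors the $U_j$ are i.i.d.\ copies of $U$ conditioned to be even, respectively odd. A finite difference of order $2M$ annihilates polynomials of lower degree, so the first $M-1$ moments of $U_j^2$ agree. Evaluating the partial fraction expansion of $1/\prod_{|j|\le M}(y-j)$ at $y=\sqrt{-1}$ gives
\[
\E_{\rm even}\frac1{1+U^2}-\E_{\rm odd}\frac1{1+U^2}=2^{1-2M}\binom{2M}{M}\prod_{j=1}^M\frac{j^2}{1+j^2}\ge\frac1{4\sqrt M},
\]
since $\binom{2M}M\ge4^M/(2\sqrt M)$ and the infinite product exceeds $0.27$.

Let $\bar H$ be the midpoint of the two prior means of $H$. If $d'\ge10^4M$, Chebyshev's inequality shows that, with probability $0.99$ under each prior, $H-\bar H$ has the sign corresponding to that prior and modulus at least $d'/(16\sqrt M)$. If $d'<10^4M$, use instead the point priors $U_1=0$ and $U_1=1$, with all other $U_j=0$; then $H-\bar H=\pm1/4$. In both cases the modulus is at least $G=d'/(4\cdot10^4M)$.

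\emph{Indistinguishability.} Observe a Poisson process whose intensity is $2n$ times the unnormalized measure of $Z$. With probability at least $0.95$ it has at least $n$ points and so supplies an i.i.d.\ sample. The only parts that depend on the $U_j$ are the numbers of negative source scores at the $x_j$. These are independent Poisson variables with means $2naU_j^2\le1/4$. Expanding the Poisson probabilities in powers of the mean bounds the total variation distance between the two mixtures by
\[
\frac{d'}2\sum_{l\ge M}\frac{2^l4^{-l}}{l!}\le d'2^{-M}\le\frac1{40}.
\]
For the point priors the distance is at most $2na\le1/40$.

Let $\bar F$ be \eqref{eq:FH} with $\bar H$ in place of $H$. If $|H-\bar H|\ge G$ and $|F_Q(\tau)-\beta|<bG$, then $\tau\in[0,1]$ and $\bar F(\tau)-\beta$ has the sign of $H-\bar H$. This sign is a test between the priors, and its two error probabilities sum to at least $39/40$. So under one prior the error of $\tau$ is at least $bG$ with probability at least $0.4$. Finally, $bG=c(ad')^{1-1/k}/M\ge c'(d/n)^{1-1/k}L^{-3}$.\qed

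\section{Proofs for Section~\ref{sec:eff}}

For large $n$, a near-minimizer $b$ in \eqref{eq:rho} satisfies $b\le2n\rho\le\sqrt n$. Hence $Q(v>\sqrt n)\le2\rho\le n^{-1/2}L^{-7}$, which implies $\E_Qv<\infty$. Thus $p<1$ almost surely, $1+o\in L_2(\nu)$ and $\sigma_*<\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:eff}(a)]
We work on the pilot events of Appendix~\ref{app:cost}. There $B\ge L\to\infty$, $B\le Cn\rho=o(\sqrt n)$, $B^2\varepsilon\le n\hat\rho^2\to0$, $\hat K=O(1)$ and $F_Q(\hat t)\to\beta$. The decomposition
\[
W_*=(1-R)w(p)(\ind\{S\le q\}-m)+\{(1-p)w(p)m-\beta p\}+(R-p)\{g-w(p)m-\beta\}
\]
is orthogonal. By dominated convergence,
\begin{equation}\label{eq:var}
\pi^2\sigma_n^2=\PP[p\,o\,m(1-m)]+\PP[p^2(m-\beta)^2]+\|g-w(p)m-\beta\|_\nu^2+o_p(1).
\end{equation}
The first two terms cannot both vanish, so $\sigma_n$ stays away from zero.

The histogram estimate is consistent in $L_1(P)$ for every distribution (Gy\"orfi et al., 2002, Theorem~4.2), for each of the responses $\ind\{S\le t\}$ and $\ind\{S<t\}$. Both $\hat m_t$ and $m_t$ are monotone in $t$. Bracketing by finitely many quantiles of $S$ under $P$ therefore gives $\sup_t\E_P|\hat m_t-m_t|\to0$ in probability. Moreover $\E_Q|m_{\hat t}-m|=|F_Q(\hat t)-\beta|\to0$. The finite measure $(1+o)^2d\nu$ is absolutely continuous with respect to both $P_X$ and $Q_X$, so
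\[
\|(1+o)(\hat m_{\hat t}-m)\|_\nu+\|(1+o)(m_{\hat t}-m)\|_\nu=o_p(1).
\]
With \eqref{eq:norms} and Lemma~\ref{lem:point}(ii), this gives $N_{\hat t}(\gamma)=\|\gamma-w(p)m-\beta\|_\nu+o_p(1)$ uniformly over $|\gamma|\le2B$.

Fix $a\in\mathcal A$ and put $\gamma=g^\circ_{\hat t}-a$. For large $n$ we have $|\gamma|\le2B$, and the definition of $\mathcal A$ gives $\Omega_{\hat t}(\gamma)=O(B\varepsilon)$. Dividing \eqref{eq:oracle} by $\alpha$,
\[
N_{\hat t}(g)^2\le N_{\hat t}(\gamma)^2+O(\hat K^2/L).
\]
The function $(1-p)w'(p)-w(p)$ equals $1$ where $1-p\ge1/B$, and its modulus is at most $1+o$. Hence $\gamma-w(p)m-\beta\to m-\beta-a$ in $L_2(\nu)$, in probability, and
\[
\|g-w(p)m-\beta\|_\nu\le\|m-\beta-a\|_\nu+o_p(1).
\]
The infimum of $\|m-\beta-a\|_\nu$ over $a\in\mathcal A$ is $\|\Pi(m-\beta)\|_\nu$. With \eqref{eq:var} this gives $\sigma_n\le\sigma_*+o_p(1)$.

Conditionally on the pilot folds, $\sqrt{n_1}(\PP_I-\PP)W_*/(\pi\sigma_n)$ is within Kolmogorov distance $CB/(\sigma_n\sqrt n)\to0$ of $N(0,1)$. The remainder in Theorem~\ref{thm:expansion} is $o(n^{-1/2})$, and $n_1/n\to1$. This proves the limit law, also conditionally on the pilot folds.
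\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}(b)]
Put
\[
\psi=\pi^{-1}\bigl\{(1-R)\,o\,(\ind\{S\le q\}-m)+p(m-\beta)+(R-p)\,\Pi(m-\beta)\bigr\},
\]
so that $\|\psi\|=\sigma_*$. Let $a_1(X)$ be bounded and centered, let $a_2(X,S)$ be bounded with $\E[a_2\mid X]=0$, and let $\gamma$ be a direction with path $u_\eta$. Define $\PP_\eta$ by tilting the law of $X$ by $1+\eta a_1$, tilting the law of $S$ given $X$ by $1+\eta a_2$, and replacing $p$ by $u_\eta$. These laws belong to the model. The complete and the observed data are differentiable in quadratic mean, with respective scores
\[
\dot\ell_{\rm c}=a_1+(R-p)\gamma+a_2,\qquad\dot\ell=a_1+(R-p)\gamma+(1-R)a_2 .
\]
By regularity, such scores $\dot\ell$ approximate $\psi$ in $L_2(\PP)$.

Let $t_n$ be the largest $t$ with $F_Q(t)=\beta+x/\sqrt n$. Expectations of functions bounded by one are uniformly differentiable along the path. So for $\eta=-y/\sqrt n$,
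\[
\sqrt n\{F_{Q_\eta}(t_n)-\beta\}\longrightarrow x-\frac y\pi\,\PP\bigl[R(\ind\{S\le q\}-\beta)\dot\ell_{\rm c}\bigr]=x-y\,\PP[\psi\dot\ell].
\]
The equality follows by conditioning on $X$ and using $\gamma\in\mathcal H$. Take $\dot\ell$ with $\PP[\psi\dot\ell]>0$, and $y>x/\PP[\psi\dot\ell]$. For large $n$ the event $\{\tau_n\le t_n\}$ then implies under-coverage under $\PP_\eta$, so it has probability at most $\delta$ there. By local asymptotic normality and the Neyman--Pearson lemma (van der Vaart, 1998, Chapter~15), its probability under $\PP$ is at most $\Phi(y\|\dot\ell\|-z_{1-\delta})+o(1)$. Let $y\downarrow x/\PP[\psi\dot\ell]$, and then let $\dot\ell\to\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}(c)]
By the conditional form of (a),
\[
\Pr\bigl(\sqrt n\{F_Q(\tpac)-\beta\}\le1\bigr)=\E\,\Phi(1/\sigma_n-z_{1-\delta})+o(1).
\]
By Theorem~\ref{thm:valid} and (b), the upper limit is at most $\Phi(1/\sigma_*-z_{1-\delta})$. The integrand is strictly decreasing in $\sigma_n$, and $\sigma_n\le\sigma_*+o_p(1)$. Hence $\sigma_n\to\sigma_*$ in probability. The two thresholds share the same $\sigma_n$, so (a) gives both limits.
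\end{proof}

\end{document}
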